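# A short proof of the Bais–Torres theorem on irreducible four-manifolds with fundamental group $\mathbb Z/2p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bais and Torres turn certain smooth four-manifolds with fundamental group $\mathbb Z/2$ into irreducible ones with fundamental group $\mathbb Z/2p$ and prescribed homeomorphism type. We give a short proof of their theorem. We cut and paste once, on the underlying topological manifold, and then vary the smooth structure. The homeomorphism type is then correct by construction, so neither an extension theorem nor a homeomorphism classification is needed. Both cases of irreducibility follow from one sign change. The proof also works with $\mathbb Z/p$ replaced by the fundamental group of any $\mathbb Z/2$-homology three-sphere.

## 1. Introduction

Manifolds are connected and oriented, and closed unless evidently otherwise. A *rational sphere* is a topological four-manifold with the rational homology of $S^4$. We write $\mathrm{ks}$ for the Kirby–Siebenmann invariant. A smooth four-manifold is *irreducible* if in every smooth connected sum decomposition one summand is a homotopy sphere.

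We consider simply connected smooth four-manifolds $\widetilde X$ that satisfy one of two conditions.

* **(i)** $\widetilde X$ has exactly two Seiberg–Witten basic classes $\pm K$.
* **(ii)** $\widetilde X$ is minimal and symplectic, and $b^+(\widetilde X)>1$.

The following is the main theorem of [BT]. It is the fourth theorem of their introduction and is proved in their Section 4.

**Theorem 1 (Bais–Torres).** *Let $p\ge3$ be odd. Let $Y$ be a simply connected topological four-manifold and $\Sigma_{2,k}$ a rational sphere with $\pi_1=\mathbb Z/2$, both with $\mathrm{ks}=k$. Suppose that $\widetilde X$ satisfies (i) or (ii) and has a smooth free orientation-preserving involution with quotient homeomorphic to $Y\#\Sigma_{2,k}$. Then there is an irreducible smooth four-manifold $X(2p)$ with $\pi_1=\mathbb Z/2p$ such that:*

1. *$X(2p)$ is homeomorphic to $Y\#\Sigma_{2p,k}$, where $\Sigma_{2p,k}$ is a rational sphere with $\pi_1=\mathbb Z/2p$ and $\mathrm{ks}=k$;*
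2. *its double cover is diffeomorphic to $\widetilde X\#\Sigma_p$, where $\Sigma_p$ is a smooth rational sphere with $\pi_1=\mathbb Z/p$.*

*Given such manifolds $\widetilde X_n$, $n\geq1$, satisfying (i) with $SW(\pm K_n)=\pm n^2$, one obtains infinitely many pairwise nondiffeomorphic irreducible manifolds homeomorphic to $Y\#\Sigma_{2p,k}$. They are distinguished by the Seiberg–Witten invariants of their double covers.*

### Earlier proofs

Bais and Torres replace a neighbourhood of a loop by the exterior of a degree-$p$ loop in $S^1\times S^3$. They analyse the covers of this block. Using Gluck's computation of the diffeotopy group of $S^1\times S^2$, they prove that every diffeomorphism of its boundary extends. The homeomorphism type comes from this extension theorem, or alternatively from the Hambleton–Kreck classification [HK]. For irreducibility they list the basic classes of a putative connected sum in a diagonal basis. They then treat (i) by a counting argument from [BSS], and (ii) by a separate argument which they credit to Park.

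Baykur, Stipsicz and Szabó [BSS] had earlier used a simpler operation, the circle sum with $S^1\times L$ for a three-manifold $L$. They computed its fundamental group and double cover. They identify homeomorphism types through [HK], when the group is cyclic. The later papers [CT] and [LT] likewise use the extension theorem and [HK], respectively.

### What is new

We use the circle sum of [BSS] and simplify the two substantial steps.

* **Homeomorphism type.** We use no extension theorem, no diffeotopy group and no classification, and we compute no intersection form or $w_2$-type. For a single $\widetilde X$, the homeomorphism is immediate from the construction. For a family we need only Quinn's straightening of $0$- and $1$-handles. That theorem is deep, but it is foundational to both earlier routes. Its $0$-handle case gives the annulus theorem, which is what makes $Y\#\Sigma_{2,k}$ well defined.
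* **Irreducibility.** Conjugating a spin$^c$ structure on one summand contradicts (i) and (ii) at once. This condenses the blow-up arguments of [K, SS, BSS, BT]. The gauge-theoretic inputs are the standard ones used there.

Since no classification is involved, the proof gives more. Fix a simply connected topological four-manifold $Y$ and a rational sphere $\Sigma$ with $\pi_1\Sigma=\mathbb Z/2$, such that $Z=Y\#\Sigma$ is smoothable.

**Theorem 2.** *Let $L$ be a three-manifold with $H_1(L;\mathbb Z)$ finite of odd order. There is a rational sphere $\Sigma_L$, with $\pi_1\Sigma_L=\mathbb Z/2\times\pi_1L$ and $\mathrm{ks}(\Sigma_L)=\mathrm{ks}(Y)$, that has the following property. For every smooth structure $X$ on $Z$, with universal cover $\widetilde X$, there is a smooth four-manifold $X_L$ such that:*

* **(a)** *$X_L$ is homeomorphic to $Y\#\Sigma_L$.*
* **(b)** *$X_L$ has a unique connected double cover $\widehat X$. It is diffeomorphic to $\widetilde X\#S$, where $S$ is a smooth rational sphere with $\pi_1S=\pi_1L$.*

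*If $\widetilde X$ satisfies (i) or (ii), then also:*

* **(c)** *$\widehat X$ and $\widetilde X$ have the same basic classes modulo torsion, and $\max|SW_{\widehat X}|=\max|SW_{\widetilde X}|$.*
* **(d)** *$X_L$ is irreducible.*

## 2. Quoted results

**(Q) Handle straightening** ([Q, Theorem 2.2.2]; see also [FQ, §8.1]). Let $i\in\{0,1\}$. Let $f:D^i\times\mathbb R^{4-i}\to W$ be a homeomorphism onto a smooth manifold, and suppose $f$ is a diffeomorphism near the boundary. Then $f$ is isotopic, relative to a neighbourhood of the boundary and to the complement of a compact set, to a homeomorphism $f'$ that is a local diffeomorphism near $D^i\times0$.

**(D) Donaldson's theorem** [D]. A definite intersection form of a simply connected smooth four-manifold is diagonalizable over $\mathbb Z$. In particular it is odd if its rank is positive.

All manifolds to which we apply Seiberg–Witten theory have $b_1=0$. We follow the conventions of [SS], to which [BT] refer. The function $SW$ on spin$^c$ structures is defined when $b^+>1$, and by small perturbations when $b^+=1$ and $b^-\le9$. Condition (i) refers to this function. It vanishes on $\mathfrak s$ unless
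$$d(\mathfrak s)=\tfrac14\big(c_1(\mathfrak s)^2-2\chi-3\sigma\big)\ge0 .$$
The class $c_1(\mathfrak s)$ is *basic* if $SW(\mathfrak s)\ne0$.

**(V) Vanishing** [GS, Theorem 2.4.6]. If $b^+(A)>0$ and $b^+(N)>0$, then $SW_{A\#N}=0$.

**(B) Blow-up formula** ([FS], [KMT], [Ba]; see [BSS, Proposition 2.8 and Remark 2.10]). If $b_1(N)=b^+(N)=0$ and $d(\mathfrak s\#\mathfrak t)\ge0$, then
$$SW_{A\#N}(\mathfrak s\#\mathfrak t)=\pm SW_A(\mathfrak s).$$

**(T) Taubes' theorems** [T1, T2]. Under (ii), the canonical class $K$ is basic. If $K'$ is another basic class, then $(K-K')/2$ is dual to a disjoint union of embedded symplectic surfaces of nonnegative self-intersection. In particular $(K-K')^2\ge0$.

*Chambers.* When $b^+=1$, formula (B) holds chamber by chamber. The chambers on both sides are labelled using one class $\omega\in H^2(A;\mathbb R)$ with $\omega^2>0$. The small-perturbation chamber is selected by the sign of $c_1\cdot\omega$, which is the same for $\mathfrak s$ and $\mathfrak s\#\mathfrak t$. So (B) holds for small perturbations as well.

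This sign is nonzero in our applications. Indeed, $d\geq 0$ gives $c_1^2\ge9-b^-\ge0$. Thus $c_1\cdot\omega=0$ would force $c_1$ to be torsion and the form to be even of signature $-8$. Each form in question either has $b^-\le8$ or is the form of $\widetilde X$, for which Rokhlin's theorem excludes this.

## 3. Proof of Theorem 2

### The operation

Let $L_0$ be $L$ minus an open ball, so that $\partial L_0=S^2$. A *tube* in a topological four-manifold $M$ is an embedding $j:S^1\times\mathbb R^3\to M$. Its *core* is $j(S^1\times0)$. Put
$$M[j]=\big(M\smallsetminus j(S^1\times\operatorname{int}D^3)\big)\cup_j\big(S^1\times L_0\big).$$
Only the restriction of $j$ to a neighbourhood of $S^1\times D^3$ matters. If $M$ is smooth and $j$ is a smooth embedding on such a neighbourhood, we call the tube *smooth*. In that case $M[j]$ is smooth.

Two facts are immediate from the definition.

* **Naturality.** A homeomorphism $g:M\to M$ induces a homeomorphism $M[j]\to M[gj]$. It is $g$ outside the tube and the identity on $S^1\times L_0$.
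* **Locality.** If $j(S^1\times D^3)$ lies in the interior of the punctured summand $B$ of $A\#B$, then $(A\#B)[j]=A\#(B[j])$. This holds smoothly when the data are smooth.

**Lemma 3** (cf. [BSS, §2.3]). *If $M$ is a rational sphere and the core of $j$ generates $\pi_1M$, then $M[j]$ is a rational sphere with fundamental group $\pi_1M\times\pi_1L$.*

*Proof.* The inclusion $S^1\times S^2\subset S^1\times D^3$ is an isomorphism on $\pi_1$. By van Kampen's theorem, the exterior of the tube therefore has group $\pi_1M$. So $\pi_1M[j]$ is the pushout of
$$\pi_1M\twoheadleftarrow\mathbb Z\hookrightarrow\mathbb Z\times\pi_1L,$$
which is $\pi_1M\times\pi_1L$. In particular $b_1(M[j])=0$. The pieces exchanged both have Euler characteristic zero. Hence $\chi(M[j])=2$ and $b_2(M[j])=0$. ∎

The next lemma is a standard consequence of (Q).

**Lemma 4.** *For any tube $j$ in a smooth four-manifold $X$, there is an orientation-preserving homeomorphism $g:X\to X$ such that $gj$ is a smooth tube.*

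*Proof.* It suffices to make $j$ smooth by precomposing it with a compactly supported homeomorphism $\phi$ of $S^1\times\mathbb R^3$. We then take $g=j\phi j^{-1}$, extended by the identity. Applying (Q) to a restriction $f$ of $j$ is a change of this kind, with $\phi=f^{-1}f'$.

Apply (Q) with $i=0$ at a point of the core. Now $j$ is a smooth embedding on $I\times U$, for an open arc $I\subset S^1$ and an open ball $U$ about $0$. Choose a closed arc $J\supset S^1\smallsetminus I$ with endpoints in $I$, and apply (Q) with $i=1$ to $J\times U$. Now $j$ is a smooth embedding near all of $S^1\times0$. Finally, shrink $S^1\times D^3$ into this neighbourhood by a compactly supported radial diffeomorphism. ∎

### The construction, and proof of (a)

The open punctured summand $\Sigma^\circ$ is an open subset of the smoothable manifold $Z=Y\#\Sigma$, so it is smoothable. An embedded loop generating $\pi_1\Sigma^\circ$ has trivial normal bundle, and so gives a tube $j$ in $\Sigma^\circ$. **Fix this $j$ once and for all**, and put $\Sigma_L=\Sigma[j]$. By Lemma 3 this is a rational sphere with fundamental group $\mathbb Z/2\times\pi_1L$.

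Now let $X$ be any smooth structure on $Z$. Take $g$ from Lemma 4 and define $X_L=X[gj]$. Naturality and locality give a homeomorphism
$$X_L=Z[gj]\;\cong\;Z[j]=Y\#\Sigma_L .$$
This proves (a). Since $\mathrm{ks}$ is additive and vanishes on smooth manifolds, $\mathrm{ks}(\Sigma_L)=\mathrm{ks}(Y)$.

For a single $X$, one can choose $j$ smooth in $X$ from the start and take $g=\mathrm{id}$. Lemma 4 serves only to make the same $\Sigma_L$ work for every $X$.

### Proof of (b)

Since $|H_1(L)|$ is odd, the group $\mathbb Z/2\times\pi_1L$ has exactly one subgroup of index two.

The core of $gj$ generates $\pi_1X$. So the preimage of this tube in $\widetilde X$ is a single smooth tube $\tilde\jmath$, on which the covering is $(z,x)\mapsto(z^2,x)$. The same formula on $S^1\times L_0$ extends the covering of the exteriors to a double covering $\widetilde X[\tilde\jmath]\to X_L$.

Homotopic embedded loops in a smooth four-manifold are isotopic, and $\widetilde X$ is simply connected. Hence the core of $\tilde\jmath$ lies inside a smooth ball. A radial ambient isotopy shrinks $\tilde\jmath(S^1\times D^3)$ towards its core, so this set also lies inside a smooth ball. Locality, applied to $\widetilde X=\widetilde X\#S^4$, gives
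$$\widehat X=\widetilde X\#S,\qquad S=S^4[\tilde\jmath].$$
By Lemma 3, $S$ is a rational sphere with fundamental group $\pi_1L$.

### Proof of (c)

Write $H(M)=H^2(M;\mathbb Z)/\text{torsion}$. By (b), $H(\widehat X)=H(\widetilde X)$ as lattices. Every spin$^c$ structure on $\widehat X=\widetilde X\#S$ has the form $\mathfrak s\#\mathfrak t$. Its Chern class in $H(\widehat X)$ is $c_1(\mathfrak s)$, and $d(\mathfrak s\#\mathfrak t)=d(\mathfrak s)$. By (B), its invariant is $\pm SW_{\widetilde X}(\mathfrak s)$.

### Proof of (d)

Suppose $X_L=M\#N$ smoothly. The group $\mathbb Z/2\times\pi_1L$ has nontrivial centre, so it is not a nontrivial free product. We may thus assume that $N$ is simply connected. If $b_2(N)=0$, then $N$ is a homotopy sphere and we are done. So suppose $b_2(N)>0$.

The double cover contains two copies of $N$. Writing $\widehat M$ for the double cover of $M$, we have
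$$\widehat X=A\#N,\qquad A=\widehat M\#N .$$
By (c), $SW_{\widehat X}\ne0$, so (V) forces $b^+(N)=0$. By (D) the lattice $H(N)$ is odd. So is $H(A)$, which contains a copy of it.

Let $K$ be a basic class of $\widetilde X$; in case (ii), take the canonical class. By (c) there is a spin$^c$ structure $\mathfrak s\#\mathfrak t$ on $A\#N$ with nonzero invariant and Chern class
$$K=a+c\in H(A)\oplus H(N).$$
Both $a$ and $c$ are characteristic in odd lattices, so both are nonzero.

Replace $\mathfrak t$ by its conjugate. This does not change $d$, so by (B) it does not change $|SW|$. By (c) again,
$$K'=a-c$$
is a basic class of $\widetilde X$. But
$$K'\ne\pm K\qquad\text{and}\qquad(K-K')^2=4c^2<0 .$$
The first statement contradicts (i). The second contradicts (T) in case (ii). This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Apply Theorem 2 with $\Sigma=\Sigma_{2,k}$ and $L$ the lens space $L(p,1)$. Since $p$ is odd, $\mathbb Z/2\times\pi_1L=\mathbb Z/2p$. The given homeomorphism makes the quotient of $\widetilde X$ a smooth structure $X$ on $Z$. Put
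$$X(2p)=X_L,\qquad\Sigma_{2p,k}=\Sigma_L,\qquad\Sigma_p=S .$$
Then (a), (b) and (d) give items 1 and 2 and irreducibility.

For a family $\widetilde X_n$, all the $X_n(2p)$ are homeomorphic to the one manifold $Y\#\Sigma_L$. By (c), their double covers have $\max|SW|=n^2$. Diffeomorphisms lift to the unique double covers, so the $X_n(2p)$ are pairwise distinct as oriented smooth manifolds. Forgetting orientations identifies them at most in pairs, so infinitely many remain distinct. ∎

## 5. Two remarks

Neither remark is needed for the proofs above.

**The rational spheres are the usual ones.** The exterior of a smooth tube in $S^4$ is $D^2\times S^2$. So $S=(D^2\times S^2)\cup(S^1\times L_0)$, where the gluing depends on the framing. It is either the identity or $(z,x)\mapsto(z,r_zx)$, with $r_z$ the rotation by $z$ about an axis.

For $L=L(p,1)$, the circle action $z\cdot[u,v]=[u,zv]$ rotates a ball about $[1,0]$, so the second map extends over $S^1\times L_0$. Hence $S=\partial(D^2\times L_0)$, independently of $X$. Now $D^2\times L_0$ is $S^1\times D^4$ with a $2$-handle attached along a loop of degree $p$. So $S$ is obtained by surgery on that loop in $S^1\times S^3$, which is the model for $\Sigma_p$ in [BT].

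Also, both spin structures on $S^1\times S^2$ extend over $S^1\times D^3$ and over $S^1\times L_0$. So $\Sigma_{2p,k}$ is spin exactly when $\Sigma_{2,k}$ is, as in [BT].

**Other fundamental groups.** Stipsicz and Szabó [SS, §3] construct smooth structures on $\Sigma\#2\overline{\mathbb{CP}}{}^2$ whose universal covers satisfy (i) with $|SW|=n^2$. For every $\mathbb Z/2$-homology three-sphere $L$, Theorem 2 therefore gives infinitely many irreducible smooth structures on a single definite manifold $\Sigma_L\#2\overline{\mathbb{CP}}{}^2$ with fundamental group $\mathbb Z/2\times\pi_1L$. Here $L$ may be hyperbolic, in which case [HK] does not apply. Infinite irreducible families with these groups appear in [BSS, Theorem 1.3], but that theorem does not assert that their members are homeomorphic.
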